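\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\detp}{det}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\title{On the genera containing a strongly modular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A genus of integral lattices can be fixed by the Atkin-Lehner involutions
without containing a fixed class. For every squarefree level $\ell$ with at
least three prime factors we determine the local invariants of the strongly
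modular lattices. The resulting condition on the genus is necessary in every
dimension, and sufficient in all large dimensions in which such lattices exist.
If no divisor of $\ell$ is $7$ mod $8$, it excludes no genus in these
dimensions. For almost all $\ell$, however, it leaves just one genus of each
parity. We also solve the problem for even lattices and a single involution in
large dimensions, where the known obstruction turns out not to be the only one.
\end{abstract}

\section*{Introduction}

An integral lattice is strongly modular if it is isometric to all of its
rescaled partial duals, that is, if its class is fixed by all Atkin-Lehner
involutions. See \cite{N}, \cite{Q}, \cite{R-S}. Quebbemann and Rains
\cite{Q-R} asked when this can occur, and what an invariant genus must satisfy
if it is to contain a class fixed by a given involution. For squarefree level
$\ell$ with $s$ prime factors they gave two necessary conditions. The
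dimension $n$ of a strongly modular lattice satisfies $s\le 2v_2(n)$. And
invariance under the involution belonging to $m$ implies an identity for Gauss
sums, due to Rains, if $m\equiv 7\pmod 8$ and $-m$ is a square modulo
$\ell/m$. A special case of this identity is in \cite{R-S}, and binary lattices
were treated in \cite{R}. We know of no earlier converse in higher dimensions.

Here we answer both questions for squarefree level and large dimension. For
$s\ge3$ we define a finite group $R(\ell)$ by an explicit list of generators,
and show that it consists exactly of the systems of local invariants of
strongly modular lattices (Theorem~\ref{main}). The outcome depends sharply on
$\ell$ (Theorem~\ref{many}). In a dimension divisible by 4 there are $2^{s-1}$
invariant genera of even lattices. If no divisor of $\ell$ is $7$ mod $8$, and
$n$ is large, then all of them contain a strongly modular lattice as soon as
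one does. If there is such a divisor and $s\ge5$, then at most four do,
whatever the dimension. For almost all $\ell$ at most one does, because every
strongly modular lattice of level $\ell$ is rationally equivalent to $\Z^n$.

For a single involution we find that Rains' identity must also hold, in a
modified form, for some genera where $-m$ is not a square modulo $\ell/m$.
With this addition it is the only obstruction, apart from finitely many genera
of each level (Theorem~\ref{single}).

We do not treat levels with square factors, strong modularity for $s=2$, or
existence in small dimensions. Our starting point is the splitting of a lattice
away from 2, which \cite[Section~4]{Q-R} uses for one similarity and we use for
a whole group. The argument with maximal lattices in Section~1 is familiar from
equivariant Witt groups (compare \cite{B-T}), and even neighbours are used as in
\cite{R-S}. For modular ideal lattices see also \cite{B-S}. Standard facts on
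quadratic and hermitian forms are taken from \cite[Chapter~15]{C-S}, \cite{OM}
and \cite{S}.

\section{Involutions and orders}

Lattices over $\Z$ are positive definite. The level of an integral lattice
$\Lambda$ is the exponent of $\Lambda^*/\Lambda$. We fix a squarefree number
$\ell$ with $s$ prime factors. Its positive divisors form a group $W(\ell)$
under multiplication modulo squares, which acts by
$w_m\Lambda=\sqrt m(\Lambda^*\cap m^{-1}\Lambda)$. A subscript $p$ on a space
or lattice means completion. Determinants of spaces are taken modulo squares,
and $(a,b)_v$ is the Hilbert symbol.

Let $G$ be a finite 2-group with a homomorphism $\nu:G\to W(\ell)$. The
elements $\tau_g=\sqrt{\nu(g)}\,g$ of $\R[G]$ span a $\Z$-order $A$, which has
the involution $\tau_g^*=\tau_{g^{-1}}$. A \emph{$G$-space} is a positive
definite space over $\Q$, or a nondegenerate space over $\Q_p$, on which $A$
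acts so that $*$ is the adjoint. Thus $\tau_g$ is a similarity with factor
$\nu(g)$.

Given $p$, put $G_p=\{g: p\nmid\nu(g)\}$. Let $t=\tau_g$ for some
$g\notin G_p$, or $t=1$ if $G_p=G$. For an $A$-stable $\Z_p$-lattice $L$ the
lattice $L^\#=tL^*$ is $A$-stable and independent of $t$. We call $L$
\emph{good} if $L=L^\#$; then $pL^*\subseteq L\subseteq L^*$. If $\nu$ is onto,
a $\Z$-lattice that is good at all primes is strongly modular of level $\ell$.
Every strongly modular lattice of level $\ell$ arises in this way
\cite[Sections 1, 2]{Q-R}. An example is
$C_\ell=\bigotimes_{p|\ell}\la 1,p\ra$.

A rational $G$-space is \emph{admissible} if $\nu$ is onto and there is a good
lattice at every odd prime. Since an $A$-stable $\Z$-lattice is good at almost
all primes, good local lattices can be patched together. The orthogonal sum of
two admissible spaces is admissible, for the fibre product of their groups over
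$W(\ell)$. By \cite[Theorem~3.1]{Q-R},
\begin{equation}\label{bound}
 s\le 2v_2(\dim V)
\end{equation}
for every rational $G$-space $V\ne0$ with $\nu$ onto. The prime 2 will be
dealt with by the following result.

\begin{thm}\label{two}
Let $U$ be a $G$-space over $\Q_2$ whose determinant has even valuation. If
$G_2\ne G$, assume that $4$ divides $n=\dim U$.
\begin{itemize}
\item[\rm(i)] $U$ contains a good lattice.
\item[\rm(ii)] If $G_2\ne G$ and $\det U$ is $1$ or $5$, then $U$ contains an
even good lattice.
\item[\rm(iii)] Let $G_2=G$, let $L$ be a good lattice with a vector of norm
$1$, and let $\rho$ be the reflection in this vector. If $U$ contains an even
unimodular lattice, then it contains one that is preserved, for each $g$, by
$\tau_g$ or by $\rho\tau_g$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $L$ be maximal among the stable lattices with $L\subseteq L^\#$. On
$D=L^\#/L$ we have the perfect pairing $[x,y]=x\cdot t^{-1}y \bmod \Z_2$, and
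the annihilator of a submodule $L'/L$ is $L'^\#/L$. No nonzero submodule is
isotropic, so $D$ is semisimple. Now $A\otimes\Z_2$ is local with residue field
$\F_2$. Hence $D$ is an $\F_2$-space, all its subspaces are submodules, and
$\tau_g$ acts trivially for $g\in G_2$. The last fact makes the pairing
symmetric. So $x\mapsto[x,x]$ is additive and injective, and $\#D\le2$. By our
hypotheses $\#D$ is a square. Thus $D=0$.

(ii) Let $L$ be good and odd. Write $L=L_1\perp L_2$, where the form on $L_1$
and half the form on $L_2$ are unimodular of rank $n/2$, with determinants
$d_1,d_2$. Let $c_1,c_2$ be characteristic vectors of these two forms, and put
$c_1\cdot c_1=o_1$, $c_2\cdot c_2=2o_2$. Since $o_i\equiv n/2+d_i-1$ and
$d_1d_2\equiv1\pmod4$, the $o_i$ are even and congruent mod 4. Both $c=tc_1$
and $c=c_2$ satisfy $c\cdot z\equiv z\cdot z\pmod 4$ for all $z\in tL=2L^*$.
So $tc_1=c_2+2x$ with $x\in L$. Comparing norms mod 8 shows that $x\cdot x$ is
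even, whence
\[
 tc_1\cdot c_1=2x\cdot c_1\equiv0\pmod4 .
\]
Let $L_0$ be the even sublattice of $L$, and $y=tc_1/2$. Then
$L_0^\#=L+\Z_2y$. This lattice is integral, because $o_1$ is even and $t^*L$ is
an even lattice, and $L_0^\#/L_0$ is a four-group. Let $L'$ be the even
sublattice of $L_0^\#$. Both $L$ and $L'$ are stable, so the $\tau_g$ with
$g\in G_2$ act trivially on the four-group. Again $x\mapsto[x,x]$ is additive
there. It vanishes on $L$ and at $y$, hence on $L'$. So $L'$ is good.

(iii) The oddity of $U$ is 0. So the even sublattice of $L$ has exactly two
even unimodular overlattices. They contain $c/2$ and $c/2+b$ respectively,
where $c$ is characteristic and $b$ is the given vector. Each $\tau_g$ permutes
them, and $\rho$ interchanges them.
\end{proof}

\section{Local invariants}

From here to the end of Section~5 we assume $s\ge3$. By (\ref{bound}) only
dimensions $n$ divisible by 4 then matter.

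Let $V$ be a positive definite rational space of such a dimension and of
determinant 1. Put $\gamma_p=1$ if $V_p$ is hyperbolic, and $\gamma_p=-1$ if it
is not. These are the Gauss sums of any even lattice on $V$, and
$\prod\gamma_p=(-1)^{n/4}$. Let $X(V)$ be the set of odd primes with
$\gamma_p=-1$, together with a symbol $\infty$ if $n\equiv4\pmod 8$. We add such
sets by symmetric difference, so that $X(V\perp V')=X(V)+X(V')$.

A genus of level $\ell$ that is invariant under $W(\ell)$ has determinant
$\ell^{n/2}$. At each $p|\ell$ it has two Jordan constituents of rank $n/2$,
which for $p=2$ have the same parity. By \cite[Chapter~15]{C-S} it is
determined by $n$, its set $X$, and its parity (even or odd).

Let $V$ be admissible, of determinant 1, and let $8|n$. Then $X(V)$ consists of
divisors of $\ell$. If $L$ is a good lattice at an odd $p|\ell$, then
$\gamma_p$ is the Legendre symbol of the determinant of $\bar L=L/pL^*$. We
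compute it in two ways.

First, suppose that $\theta\in\End V$ is skew and $\theta^2=-a$ with $a\in\Z$.
Then $V$ is a sum of planes $\la c,ac\ra$. If $\theta L\subseteq L$ and
$p\nmid a$, the same holds for $\bar L$, whose determinant is therefore
$a^{n/4}$. So
\begin{equation}\label{skew}
 \theta L\subseteq L,\quad p\nmid a\quad\Longrightarrow\quad\gamma_p=1 .
\end{equation}

Next, suppose that some self-adjoint $\tau_g$ generate a real multiquadratic
field $F$. Write $\tr$ for the trace divided by the degree. The inner product
is $\tr\beta$ for an $F$-bilinear form $\beta$, whose determinant $\detp_FV$ is
totally positive. For a subfield $F'$,
\[
 \detp_{F'}V=N_{F/F'}(\detp_FV)\cdot\operatorname{disc}(F/F')^{\dim_FV},
\]
and the discriminant is a square if $[F:F']\ge4$. At an odd prime $p$ these
$\tau_g$ generate the maximal order. If $p$ is unramified in $F$, the
$\beta$-dual of a stable lattice $L$ is $L^*$. If $p$ is ramified, it is
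$L^\#$, so a good lattice is unimodular for $\beta$.

\begin{thm}\label{det}
Let $V$ be admissible, of determinant $1$ and dimension divisible by $8$. Let
$\tau=\tau_g$ satisfy $\tau^2=h>1$ on $V$, and put $F=\Q(\tau)$. Then
$\detp_FV$ is represented by a squarefree positive divisor $u$ of $2\ell$, and
\[
 \gamma_r=(u,-h)_r\qquad\text{for all odd primes }r|h .
\]
An odd prime $r|(\ell/h)$ does not divide $u$ if $\tau$ commutes on $V$ with
some $\tau_{g'}$, $g'\notin G_r$.
\end{thm}

\begin{proof}
The norm of $\detp_FV$ is a square. By Hilbert's Theorem 90 it is represented
by a squarefree $u>0$, and $u|2\ell$ because good lattices are unimodular at
the other primes. If $r|h$, then $\bar L$ is the reduction of $(L,\beta)$
modulo $\sqrt h$. Its determinant is that one of $u$ and $u/h$ which is a unit
at $r$, and this gives the formula. In the last case $\tau_{g'}$ is $F$-linear
and maps $L^*$ to $L$. So the determinant of $(L,\beta)$ has the even valuation
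$n/4$ at each prime over $r$.
\end{proof}

For $f|\ell$ let $K_f$ be the field generated by the square roots of the primes
dividing $f$. Let $p\ne q$ be odd primes dividing $\ell$, and $K=K_{\ell/pq}$.
An admissible space has \emph{type $(p,q)$} if the action of $A$ is generated
by similarities $\tau_r$ with $\tau_r^2=r$, one for each prime $r|\ell$, which
commute except that $\tau_p\tau_q=-\tau_q\tau_p$. Let $Q$ be the quaternion
algebra generated by $\tau_p$ and $\tau_q$. Its involution $*$ is orthogonal.

Let $F\subseteq K$ be a subfield such that $j=n/(4[F:\Q])$ is an integer. Then
$V$ is a free hermitian module of rank $j$ over $Q_F=Q\otimes F$. Let $\mu_F$
be the reduced norm of a Gram matrix. Modulo squares,
\begin{equation}\label{mu}
 \detp_{F(\sqrt p)}V=q^j\mu_F,\qquad \detp_{F(\sqrt q)}V=p^j\mu_F,\qquad
 \mu_\Q=N_{F/\Q}\,\mu_F .
\end{equation}
For the first two formulas, diagonalize. The module $\la z\ra$ with
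$z=a+b\tau_p+c\tau_q$ has over $F(\sqrt p)$ the Gram matrix
$\left(\begin{smallmatrix}a+b\sqrt p&qc\\ qc&q(a-b\sqrt p)\end{smallmatrix}\right)$,
of determinant $q(a^2-pb^2-qc^2)$. For the third, the form over $Q$ becomes
over $F$, up to a rational factor, the sum of the conjugates of the form over
$Q_F$, and the change of basis has rational reduced norm.

If $8|n$, then Theorem~\ref{det}, together with (\ref{skew}) for
$\theta=\tau_p\tau_q$, gives
\begin{equation}\label{Xpq}
 X(V)=\{r\in\{p,q\}:(\mu_\Q,-r)_r=-1\}.
\end{equation}

\section{Constructions}

We say that a number is \emph{even} at a prime if its valuation there is even.
Let $R(\ell)$ be the group generated by the following sets. The numbers
$\lambda$ and $\mu$ are always totally positive. In (c) and (d), $p\ne q$ run
over the odd primes dividing $\ell$, and $K=K_{\ell/pq}$.
\begin{itemize}
\item[(a)] $\{p\}$, where $p|\ell$ is odd and no divisor $m\equiv7\pmod 8$ of
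$\ell$ is divisible by $p$.
\item[(b)] $X(\tr\la\lambda\ra)$, where $\lambda\in K_\ell$ has square norm and
is even at all odd primes.
\item[(c)] $\{r\in\{p,q\}:(N_{K/\Q}\mu,-r)_r=-1\}$, where $\mu\in K$ is even at
all odd primes $v$, except possibly those $v|p$ with $q\in K_v^2$ and those
$v|q$ with $p\in K_v^2$.
\item[(d)] $X(\tr\la\lambda\ra)$, where $\lambda\in K(\sqrt p)$ is even at all
primes not dividing $2q$, and its norm to $K$ is $q$ times a square.
\item[(e)] $X(\Lambda\otimes\Q)$, where $\Lambda$ is a strongly modular lattice
of level $\ell$ and dimension 4.
\end{itemize}
Only finitely many square classes and lattices are involved, so $R(\ell)$ can
be computed. By (\ref{bound}), there are no generators (e) if $s\ge5$.

\begin{thm}\label{constr}
Each of these generators is $X(V)$ for an admissible space $V$ of determinant
$1$, whose dimension is $2^s$, $2^s$, $2^{s+1}$, $2^{s-1}$, $4$ respectively.
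In case {\rm(d)} the space $\tr\la\lambda\ra$ itself is of type $(p,q)$. There
is also an admissible space of determinant $1$ and dimension $\max(8,2^{s-1})$
with $X=\emptyset$.
\end{thm}

\begin{proof}
In each construction $G$ is generated by the given similarities, divided by the
square roots of their factors. Case (e) is trivial. In case (b), let the square
roots act on $K_\ell$ by multiplication. At an odd prime, an ideal
$\mathfrak a$ with $\lambda\mathfrak a^2=(1)$ is good.

(a) Let $F=K_{\ell/p}$. The hypothesis says that $-p$ is not a square at the
primes of $F$ over 2. It is not a square at those over $p$ either. By
\cite[71:19]{OM} there is a totally positive $\lambda\in F$ with
$(\lambda,-p)_v=-1$ at exactly two primes, one over $p$ and one over 2. Give
$V=F(\sqrt{-p})$ the form $\tr(\lambda x\bar y)$, and let $\sqrt{-p}$ and the
$\sqrt r$, $r\ne p$, act by multiplication. At each odd prime $\lambda$ is a
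unit times a norm, so $V$ is admissible. We have $V=\la1,p\ra\otimes U$ with
$4|\dim U$ and $\det U=N\lambda$. Hence
$\gamma_r=(N\lambda,-p)_r=\prod_{v|r}(\lambda,-p)_v$, and $X(V)=\{p\}$.

(c) By (\ref{mu}) and (\ref{Xpq}) we need an admissible hermitian module of
rank 2 over $Q_K$ with $\mu_K=\mu$. We first find one at each odd prime $v$ of
$K$. Suppose that $\mu$ is even at $v$ and, say, $v\nmid q$. Then $\mu$ is, up
to a square, the norm of a unit $z$ of $\cO_v[\tau_q]$, and the free lattice
$\la1,z\ra$ over $\cO_v[\tau_p,\tau_q]$ is good. Otherwise, say, $v|p$ and
$q\in K_v^2$. Then every hermitian module has a good lattice. For it is an
orthogonal sum of planes with basis $x,\tau_px$, where $x$ is an eigenvector of
$\tau_q$, and applying a power of $\tau_p$ makes the norm of $x$ a unit.

The form $\la1,-p,-q\ra\otimes\la1,-\mu\ra$ is isotropic over $K$. So there is
some global module $H=\la z_1,z_2\ra$ with invariant $\mu$, and it has a good
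lattice at almost all primes. The modules of the same rank and invariant are
its twists by $H^1(\,\cdot\,,\SO(H))$. The group $\SO(H)$ is semisimple with
fundamental group of order 2. By \cite[Theorem~1.2, Proposition~2.6]{K} there is
an exact sequence
\[
 H^1(K,\SO(H))\longrightarrow\bigoplus_vH^1(K_v,\SO(H))\longrightarrow\Z/2\Z
\]
in which the summand at any finite prime maps onto $\Z/2\Z$. We may therefore
prescribe the twist at all places but one prime over 2. We take it positive
definite at the real places, and with a good lattice at the odd primes.

(d) Write $\lambda\bar\lambda=qc^2$ with $c\in K$. On $K(\sqrt p)$ let
$\tau_r=\sqrt r$ for $r\ne q$, and $\tau_qx=\bar\lambda\bar x/c$. These are
similarities with the required relations. Away from 2 choose $\mathfrak a$ so
that $\mathfrak q=\lambda\mathfrak a^2$ is integral and squarefree. The norm
condition gives $\mathfrak q\bar{\mathfrak q}=(q)$. Hence
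$\tau_q\mathfrak a=\bar{\mathfrak q}\mathfrak a$ and
$\tau_q(\mathfrak q^{-1}\mathfrak a)=\mathfrak a$, so $\mathfrak a$ is good at
all odd primes. The determinant is 1 because $\tau_p\tau_q$ is skew.

For the last assertion take $C_\ell\otimes\Q$ if $s=3$. Otherwise choose primes
$p_1,\dots,p_4$ dividing $\ell$, and consider the Clifford algebra with
anticommuting self-adjoint generators $\tau_i$, $\tau_i^2=p_i$. It has a module
$V$ of dimension 8, which we make into a $G$-space by averaging. The involution
is symplectic, so over $\Q_p$ the hermitian modules are determined by their
dimension. It is thus enough to find some good lattice of rank 8 for each odd
$p$. We may assume $p\nmid p_1p_2p_3$. Then $\tau_1,\tau_2,\tau_3$ generate an
order $M_2(\Z_p[z])$, where $z=\tau_1\tau_2\tau_3$ is skew. Its involution is
adjoint to a unimodular hermitian form on $U=\Z_p[z]^2$, and the induced lattice
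$U\perp\tau_4U$ is good. Now tensor $V$ with $C_f$, $f=\ell/p_1p_2p_3p_4$, and
apply (\ref{skew}) to the products $\tau_i\tau_j$.
\end{proof}

\section{The criterion}

To see that the list is complete we decompose a space under $A$. The Galois
group of $\bar\Q$ acts on $A\otimes\bar\Q=\bar\Q[G]$ through the second factor.
An automorphism $\alpha$ takes the idempotent $e_\chi$ of an irreducible
character to that of $\kappa_\alpha\chi^\alpha$, where
$\kappa_\alpha(g)=\alpha(\sqrt{\nu(g)})/\sqrt{\nu(g)}$. The sums $e$ over the
orbits are the primitive central idempotents of $A\otimes\Q$. They are
self-adjoint, and the simple modules have 2-power dimension.

An integral element of the centre of $A\otimes\Q$ has the form
$\sum z_\chi e_\chi$ with algebraic integers $z_\chi$. Its coefficients are
integral over $\Z[1/2]$, and the $\nu(g)$ are squarefree, so it lies in
$A[1/2]$. In particular, an admissible space is the orthogonal sum of its
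isotypic components $eV$, and \emph{each of these is admissible}.

By a sign character we mean a homomorphism to $\{\pm1\}$.

\begin{thm}\label{theta}
Let $\chi$ belong to the orbit of $e$. Let $G'\subseteq G$ have index at most
$2$, and let $A'$ be its order. If no sign character occurs in $\chi|_{G'}$, then
there is a skew $\theta\in A'[1/2]$ with $e\theta^2=-ae$ for some $a\in\nu(G')$.
\end{thm}

\begin{proof}
We use induction on $\#G$. If $G'\ne G$, the constituents of the restrictions
of the characters in the orbit form one orbit for $G'$, or two orbits
interchanged by some $g\in G$. Let $e'$ belong to one of them. Induction gives a
skew $\theta'\in e'A'[1/2]$ with $\theta'^2=-ae'$. Take $\theta=\theta'$ or
$\theta=\theta'+g\theta'g^{-1}$, respectively.

Now let $G'=G$, and let $T$ be the irreducible real representation belonging
to $\chi$. If $\dim T>2$, the first case applies to any subgroup of index 2. If
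$\dim T=2$, some $g$ acts as a rotation through a right angle. The relation
$g^2=-1$ survives conjugation and twisting by signs, so we can take
$\theta=\tau_g$.
\end{proof}

Call $G$ \emph{minimal} if $\nu$ is onto and maps no proper subgroup onto
$W(\ell)$. Then $\ker\nu$ is the Frattini subgroup, which is generated by the
squares.

\begin{thm}\label{eight}
Let $G$ be minimal, and let $V$ be admissible and isotypic, of determinant $1$
and dimension divisible by $8$. Then $X(V)\in R(\ell)$.
\end{thm}

\begin{proof}
Suppose that $p\in X(V)$. By (\ref{skew}) and Theorem~\ref{theta}, an
irreducible constituent of $V\otimes\C$ occurs in the representation induced
from a sign character of $G_p$. In that representation every square of $G$ acts
as $\pm1$, and the same relations hold throughout the orbit. So $\ker\nu$ acts on
$V$ by $\pm1$. For $h\in W(\ell)$ we thus have a similarity $\tau_h$, unique up
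to sign, and
\[
 \tau_h^2=(-1)^{\varphi(h)}h .
\]
Here $\varphi$ is a quadratic form on the $\F_2$-space $W(\ell)$, whose polar
form gives the commutators. It vanishes on the kernel of the linear form $v_p$,
so $\varphi=v_p\xi$ with $\xi$ linear.

Case $\xi=0$. The $\tau_h$ generate $K_\ell$, and $\lambda=\detp_{K_\ell}V$ is
as in (b). The spaces $V$ and $\tr\la\lambda\ra$ have the same determinant over
each quadratic subfield. By Theorem~\ref{det} they have the same set $X$.

Case $\xi=v_q$ for an odd prime $q\ne p$. Then $V$ has type $(p,q)$. Put
$K=K_{\ell/pq}$ and $E=K(\sqrt p)$. Suppose first that $V$ is free of rank $j$
over $Q_K$. By (\ref{mu}), $\mu_K$ is totally positive and even at the primes
not dividing $2pq$. Let $v|q$ be inert in $E$, and let $L$ be good at $q$. The
$v$-part of $L^*/L=L^*/\tau_qL^*$ has length $2j$ over $\cO_K$, hence length
$j$ over $\cO_E$. So $\mu_K$ is even at $v$. The same holds with $p$ and $q$
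interchanged, and $X(V)$ is a generator (c).

If $V$ is not free, it is an orthogonal sum of an odd number of modules
$\tr\la\lambda_i\ra$ of dimension 1 over $E$. On such a module
$\tau_qx=b\bar x$ with $b\bar b=q$ and $\lambda_ib\in K$. Hence
$\lambda=\prod\lambda_i=\detp_EV$ has norm $q$ times a square, and it is as in
(d). Now $V\perp\tr\la\lambda\ra$ is free, so again $X(V)\in R(\ell)$.

Remaining cases. For odd $r\ne p$ the form $\varphi$ does not vanish on
$\ker v_r$, so $\gamma_r=1$ by (\ref{skew}). Thus $X(V)=\{p\}$ and
$\gamma_2=-1$. We show that $p$ is as in (a). Suppose that $p|m|\ell$ and
$m\equiv7\pmod 8$. If $\varphi(m)=1$, then $V$ is a sum of planes
$\la c,mc\ra$. These are hyperbolic over $\Q_2$, a contradiction. So
$\xi(m)=0$. The $\tau_h$ with $h\in\ker\xi$ commute, and every odd prime
dividing $\ell$ divides one of these $h$. Theorem~\ref{det} for $\tau_m$
therefore gives a number $u|2m$, and
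\[
 \gamma_p=\prod_{r|m}\gamma_r=\prod_{r|m}(u,-m)_r=(u,-m)_2=1 .
\]
This is again a contradiction.
\end{proof}

The next result is needed only for $s=3$ and $s=4$.

\begin{thm}\label{four}
Let $V$ be admissible, and a sum of an odd number $k$ of copies of a simple
module $V_1$ of dimension $4$. Then $V_1$ is admissible for a suitable inner
product.
\end{thm}

\begin{proof}
The division algebra $D=\End_AV_1$ is commutative. For otherwise $A$ would act
through a quaternion algebra, and $W(\ell)$ would be a quotient of a finite
2-subgroup of $\PGL_2(\C)$, which is cyclic or dihedral. So $D$ is the centre of
$eA\otimes\Q$, and good lattices at odd primes are stable under its integers.
Let $D_0$ be the field fixed by $*$. Fix an invariant inner product on $V_1$.
Then $V$ is an orthogonal sum of copies of $V_1$ scaled by totally positive
$c_1,\dots,c_k\in D_0$. We show that $V_1$ scaled by $c=\prod c_i$ is
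admissible.

Let $v$ be a prime of $D_0$ over an odd $p$, and let $L$ be the $v$-part of a
good lattice on $V$. The $\Z_p$-order $B$ of $G_p$ becomes a group ring over an
unramified extension. So $B/pB$ is semisimple, and its modules lift uniquely to
projective $B$-lattices. Lift an orthogonally indecomposable summand of
$L/pL^*$ to $U\subseteq L$. Then $U$ is unimodular, $U+tU$ is good by its
determinant, and hence $U+tU$ splits off from $L$. The reduction of $U$ is a
simple module $S$ if $S$ has a nonzero invariant symmetric form, and is
$S\oplus S^*$ otherwise. By Clifford's theorem the modules $S$ that occur differ
only by duality and conjugation in $G$. So $L$ is an orthogonal sum of good
lattices which all have the same rank, a power of 2. As $k$ is odd, each of
them spans one copy of $(V_1)_v$, scaled by $c_i'$, say.

Now $c$ and $\prod c_i'$ agree modulo the elements $dd^*$, $d\in D_v$. As $k$ is
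odd, $\prod c_i'$ is a unit times a square times one of the $c_i'$. Scaling by a
unit preserves good lattices, so $(V_1)_v$ scaled by $c$ has one.
\end{proof}

\begin{thm}\label{main}
Let $\ell$ be squarefree with at least three prime factors.
\begin{itemize}
\item[\rm(i)] If a genus of level $\ell$ contains a strongly modular lattice,
then its set $X$ belongs to $R(\ell)$.
\item[\rm(ii)] There is a number $n_0(\ell)$ with the following property. If
$n\ge n_0(\ell)$ is the dimension of some strongly modular lattice of level
$\ell$, then every invariant genus of level $\ell$ and dimension $n$ with
$X\in R(\ell)$, even or odd, contains such a lattice.
\end{itemize}
\end{thm}

\begin{proof}
(i) Choose $G$ minimal and split the space into isotypic components. Their
dimensions are divisible by 4. All sign characters of $G$ are of the form
$\kappa_\alpha$, so they make up one orbit. The components for the other orbits
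have determinant 1 by Theorem~\ref{theta}, and hence so does the component for
this one. Theorem~\ref{eight} covers the components of dimension divisible by 8,
which include the one for the sign characters. For any other component $V$,
Theorem~\ref{four} gives a space $V_1$, of determinant 1 by
Theorem~\ref{theta}. By Theorem~\ref{two}(i), $X(V_1)$ is a generator (e), and
Theorem~\ref{eight} applies to $V\perp V_1$.

(ii) Put $n_*=\max(8,2^{s-1})$. Let $V_0$ be the space of a strongly modular
lattice of the least dimension congruent to $n$ mod $n_*$. By (i), the set
$X+X(V_0)$ lies in $R(\ell)$, and it does not contain $\infty$. By
Theorem~\ref{constr} it belongs to an admissible space whose dimension is
divisible by $n_*$ and bounded in terms of $\ell$. Add this space to $V_0$,
followed by copies of the last space in Theorem~\ref{constr}. For large $n$ we
get an admissible $V$ of dimension $n-2^s$ with $X(V)=X$. By
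Theorem~\ref{two}(i) it carries a strongly modular lattice $\Lambda$.

Since $X(C_\ell\otimes\Q)=\emptyset$, the lattice $\Lambda\perp C_\ell$ lies in
the odd genus with invariants $n$ and $X$. If the given genus is even, we change
this lattice at 2, using Theorem~\ref{two}(ii) for even $\ell$ and
Theorem~\ref{two}(iii) for odd $\ell$. In the latter case $\rho$ is the
reflection in a vector of norm 1 in $C_\ell$, and it preserves the lattice at
all other primes.
\end{proof}

\section{Levels with many primes}

For most levels $R(\ell)$ can be read off from the residues of the prime
factors mod 8. Let $\chi$ be one of the three nontrivial Dirichlet characters
mod 8. Call $\chi$ \emph{exceptional} if $\chi(p)=-1$ for at most two primes
$p|\ell$. For odd $p|\ell$ put $p^\sharp=-p$ if $p\equiv3\pmod4$ and all other
prime factors of $\ell$ are squares mod $p$. By reciprocity this happens for at
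most one $p$. Otherwise put $p^\sharp=p$. Define
\[
 X_\chi=\{p|\ell \text{ odd}:\chi(p^\sharp)=-1\}.
\]
Together with $\emptyset$ these sets form a group of order at most 4.

\begin{thm}\label{many}
Let $\ell$ be squarefree with $s\ge3$ prime factors.
\begin{itemize}
\item[\rm(i)] Suppose that no divisor of $\ell$ is $7$ mod $8$. Then for $n$ as
in Theorem~{\rm\ref{main}(ii)}, every invariant genus of level $\ell$ and
dimension $n$ contains a strongly modular lattice.
\item[\rm(ii)] Suppose that there is such a divisor and that $s\ge5$. Then
$R(\ell)$ is generated by some of the sets $X_\chi$ with $\chi$ exceptional. So
in any dimension at most four genera of each parity contain a strongly modular
lattice of level $\ell$.
\item[\rm(iii)] If no character is exceptional, then every strongly modular
lattice of level $\ell$ is rationally equivalent to $\Z^n$.
\end{itemize}
\end{thm}

\begin{proof}
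In (i) all odd primes dividing $\ell$ give generators (a), and the claim follows
from Theorem~\ref{main}. The hypothesis of (iii) implies those of (ii). So (iii)
follows from (ii), since a space with $X=\emptyset$ is a sum of squares.

To prove (ii) we go through the nonempty generators $X$. Let $\chi_0$ be the
character $\leg{2}{\cdot}$. We first note that $X=X_{\chi_0}$ if every divisor
$m\equiv7\pmod8$ of $\ell$ has an even number of prime factors in $X$. Indeed,
the parity of this number defines a character on the odd divisors of $\ell$. It
is trivial on a coset of the kernel of reduction mod 8, hence on the kernel. So
it comes from a nontrivial character mod 8 that is 1 at 7. This settles (a).

(b) Apply Theorem~\ref{det} to $\sqrt m$, where $m\equiv7\pmod 8$. As at the end
of the proof of Theorem~\ref{eight} we get $\prod_{r|m}\gamma_r=1$. So
$X=X_{\chi_0}$, and it remains to show that $\#X\le2$. Let $\lambda_h$ be the
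norm of $\lambda$ to $\Q(\sqrt h)$, which is the determinant of
$\tr\la\lambda\ra$ over that field, and let $N\lambda=c^2$. For $p\in X$,
Theorem~\ref{det} gives $\lambda_p=2y_p^2$ with $y_p\in\Q(\sqrt p)$. So
$2Ny_p=\pm c$. If $\#X\ge3$, this sign is the same for two primes $p,q\in X$.
Let $\lambda'$ be the norm of $\lambda$ to $K_{pq}$, and put
$y=\lambda'c/(2y_py_q)$. From $\lambda_p\lambda_q\lambda_{pq}=\lambda'^2c^2$ we
get $y^2=\lambda_{pq}$. The norm of $y$ to $\Q(\sqrt{pq})$ is $\lambda_{pq}$ as
well. So $y$ lies in that field, and $\lambda_{pq}$ is a square there. Then
$\gamma_p=1$ by Theorem~\ref{det}, a contradiction.

(c), (d) Here $X=X(V)$, where $V$ has type $(p,q)$ and $8|n$. Let $d$ be the
squarefree representative of $\mu_\Q$. By (\ref{mu}) and Theorem~\ref{det},
$d=2^\epsilon d_1$ with $d_1|pq$. For odd $r|(\ell/pq)$, (\ref{mu}) also shows
that $d$ is a norm from $\Q(\sqrt r)$, hence a square mod $r$.

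Suppose that $q|d$, and let $L$ be good at $q$. At a prime of $\Q(\sqrt p)$ over
$q$ the module $L^*/L$ then has odd length. If $q$ were inert, this length would
be $n/4$. So $q$ splits, and we have an $\F_q$-space of odd dimension on which
all $\tau_r$ with $r\ne q$ act. Hence all other prime factors of $\ell$ are
squares mod $q$. The same holds for $p$ if $p|d$.

Now put
\[
 \chi(x)=\leg{2}{x}^{\epsilon}\leg{-1}{x}^{(d_1-1)/2}.
\]
Let $r|\ell$ be odd. If $r\nmid d$, reciprocity gives $\leg dr=\chi(r)$. This is
1 for $r\ne p,q$, and it is $\gamma_r$ for $r=p,q$ by (\ref{Xpq}). If $r|d$,
then (\ref{Xpq}) gives $\gamma_r=\leg2r^\epsilon$. Finally, $\chi(-1)=-1$ only
if one factor of $d_1$ is $3$ mod $4$, and this factor is then the prime with
$r^\sharp=-r$. Thus $\gamma_r=\chi(r^\sharp)$ in all cases. So $X=X_\chi$, and
$\chi$ is exceptional.
\end{proof}

The integers with at most two prime factors in a given reduced class mod 8 have
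density zero, so (iii) applies to almost all squarefree levels. For example, it
applies to $\ell=3\cdot5\cdot7\cdot11\cdot13$. In a dimension divisible by 8
there are sixteen invariant genera of even lattices of this level. Rains'
identity gives only $\gamma_5\gamma_{13}=1$ and excludes eight of them.
Theorem~\ref{many} excludes fifteen.

\section{Single involutions}

Now let $\ell=mm'$ be any squarefree number, with $m>1$. Let $\Lambda$ be an
even lattice of level $\ell$ such that $\sqrt\ell\Lambda^*$ is even, and suppose
that its genus is fixed by $w_m$. Let $\detp_p\Lambda=p^{n_p}$ be the order of
the $p$-part of $\Lambda^*/\Lambda$. The Gauss sum $\gamma_p$ is $p^{-n_p/2}$
times the sum of $e^{\pi i\,x\cdot x}$ over this group, and it depends only on
$\Lambda\otimes\Q_p$. Since the involutions commute, we may and do assume that
$n_p\le n/2$ for all $p|m'$.

For $m\equiv7\pmod8$ let $\Sigma$ be the set of primes $p|2m'$ at which $-m$ is
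a $p$-adic square, and consider the identity
\begin{equation}\label{rains}
 \prod_{p\in\Sigma}\gamma_p=\prod_{p\in\Sigma}\leg{\sqrt{-m}}{\detp_p\Lambda}.
\end{equation}
By \cite[Theorem~4.2]{Q-R} it holds for every even lattice with
$w_m\Lambda\cong\Lambda$ whose level is $m$ times a product of powers of primes
in $\Sigma$. We call the genus \emph{obstructed} if
\begin{itemize}
\item[--] $m\equiv7\pmod 8$,
\item[--] every $p|m'$ outside $\Sigma$ has $p\equiv1\pmod4$, $n_p=2$ and
$\gamma_p=-1$, and
\item[--] the identity (\ref{rains}) fails.
\end{itemize}

\begin{thm}\label{single}
An obstructed genus contains no class fixed by $w_m$. If the genus is not
obstructed and $n\ge2m'+20$, then it contains such a class.
\end{thm}

\begin{proof}
Assume the first two conditions and $w_m\Lambda\cong\Lambda$. We prove
(\ref{rains}), allowing any power of 2 in the level. Choose a similarity $\tau$
from $\Lambda^*\cap m^{-1}\Lambda$ onto $\Lambda$ such that $\tau/\sqrt m$ has
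2-power order. Let $p|m'$ lie outside $\Sigma$. Then $m$ is not a square mod
$p$, and the $p$-part $P$ of $\Lambda^*/\Lambda$ is an anisotropic plane. Its
rotation group is cyclic of order $p+1\equiv2\pmod4$, so $\tau^2=\pm m$ on $P$.
Thus $P$ is a quadratic or hermitian line over $\F_p[\tau]=\F_{p^2}$. Of either
kind there is only one whose trace form is anisotropic.

Add to $\Lambda$ the lattice $\la2p,2pm\ra$, with $\tau$ acting as
$\sqrt{\pm m}$ for the same sign. By the uniqueness just noted, the sum has a
$\tau$-stable overlattice of index $p^2$ that is unimodular at $p$. The added
plane is hyperbolic at the primes of $\Sigma$, so neither side of (\ref{rains})
has changed. Having done this for all such $p$, we can apply the cited theorem.

For the converse put $V=\Lambda\otimes\Q$ and $F=\Q(\sqrt m)$. We look for a
totally positive definite quadratic space $Y$ over $F$ and a rational $u>0$ such
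that the genus contains an invariant lattice on
\[
 V'=\tr Y\perp\la u,um\ra\perp\la1,m\ra ,
\]
where $\tau$ acts on the three summands as $\sqrt m$, $\sqrt{-m}$ and $\sqrt m$.

\emph{The determinant.} Write $\det\Lambda=m^{n/2}d'$. Since $m$ is a similarity
factor of $V$, the number $d'$ is the norm of a totally positive $\delta\in F$.
Multiply $\delta$ by rational primes so that it is even at all odd primes not
dividing $m'$, and so that $v_p(\delta)\equiv n_p/2\pmod 2$ at each odd $p|m'$
inert in $F$. (At such a prime $n_p$ is even.) We shall take $\det Y=\delta$.

\emph{Odd primes.} At an odd $p\nmid m$ we require $(u,-m)_p=1$, so that the
last two summands carry the stable lattice $\la1,m,1,m\ra$. Let $L$ be its
complement in $\Lambda_p$. If $p$ is inert, each Jordan constituent of $L$ is
the trace of a scaled unimodular lattice over $F_p$. The determinant of the sum
has the norm and the parity of valuation of $\delta$, so it is $\delta$ up to a
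square. If $p$ splits, we must write $L=L^+\perp L^-$ with equal ranks and with
$\det L^+$ prescribed. The unimodular constituent has rank at least 4. So any
unit class can be prescribed, and any class at all if $n_p>0$. In either case we
obtain a space $Y_p$ of determinant $\delta$ with a stable lattice isometric
to $L$.

At an odd $q|m$, invariance of the genus means that
$\Lambda_q\cong U\otimes\la1,m\ra$ with $U$ unimodular. Take $Y_q$ unimodular
of determinant $\delta$, and let $\bar\delta$ be the residue of a unit in the
square class of $\delta$. Then $V'_q$ has a good lattice. It is isometric to
$\Lambda_q$ exactly when $(u,-m)_q$ equals
\[
 \varepsilon_q=\leg{\bar\delta\det U}{q}.
\]
A number $u>0$ with all these symbols exists unless $m\equiv7\pmod 8$ and
$\prod\varepsilon_q=-1$ \cite[71:19]{OM}. A space $Y$ with the given completions
at the odd and real places always exists, as its Hasse invariants over 2 are
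free \cite[72:1]{OM}. If $u$ exists, then $V'$ and $V$ have the same
determinant and agree away from 2. So $V'\cong V$.

\emph{The sign.} Suppose that $m\equiv7\pmod8$ and $\prod\varepsilon_q=-1$.
Replacing $\delta$ by $p\delta$, for some $p|m'$ outside $\Sigma$, multiplies
this product by $\leg{-m}{p}=-1$. If $p\equiv3\pmod4$, then $p$ splits in $F$,
and the replacement is allowed.

Next let $p\equiv1\pmod4$, and suppose that the Jordan constituent of scale $p$
is not an anisotropic plane. Having even rank, it contains a hyperbolic plane.
Let $2^j\|(p-1)$, let $\zeta$ be a primitive $2^j$-th root of unity, and put
$\alpha=\sqrt{m\zeta}$. The order $\Z[\zeta,\alpha]$ with the form
$\tr(x\bar y)$ is a sum of $2^{j-1}$ copies of $\la1,m\ra$. For $\tau=\alpha$ it
is good at all primes. Neither $m$ nor $\zeta$ is a square modulo a prime over
$p$, so $p$ splits completely in $\Q(\alpha)$. A prime ideal $\mathfrak p|p$ of
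the order is therefore a stable lattice whose constituent of scale $p$ is a
hyperbolic plane. Insert $\mathfrak p\otimes\Q$ as a fourth summand of $V'$, and
remove $\mathfrak p$ from the local lattices above. Since $2^j<m'$, enough rank
remains. This lowers $n_p$ by 2, so $\delta$ is to be replaced by $p\delta$, as
desired.

If neither step is possible, then the first two conditions for an obstruction
hold. Change one sign $\varepsilon_q$ and carry out the construction, with any
stable even lattice at 2. The result is fixed by $w_m$, so it satisfies
(\ref{rains}). Its space has the determinant of $V$ and differs from $V$
exactly at $q$ and at 2. Hence its $\gamma_2$ is the negative of that of
$\Lambda$, while all other terms of (\ref{rains}) agree. So the given genus is
obstructed.

\emph{The prime $2$.} We may now assume $V'\cong V$. If $m$ is even, then
$\Lambda_2$ has two even constituents of rank $n/2$. So $4|n$, and $\det V_2$ is
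1 or 5. Such a lattice is determined by its space, and Theorem~\ref{two}(ii)
finishes the proof.

If $m$ is odd, write $\Lambda_2=L_0\perp L_1$ with $L_0$ even unimodular and
$L_1$ of scale 2. Then $L_1$ is a sum of scaled norm forms of unramified
quadratic algebras. On each of them $x\mapsto b\bar x$, with $b\bar b=m$, is a
self-adjoint square root of $m$. So $L_1$ is a stable lattice on $\tr Y'$ for
some $Y'$ of rank $n_2/2$ over $F\otimes\Q_2$. We have
\[
 \dim Y-\dim Y'\ge(n/2-4-m')/2\ge3,
\]
so $Y'$ embeds in $Y_2$. The complement of $L_1$ in $V'_2$ is isometric to
$L_0\otimes\Q_2$. By Theorem~\ref{two}(i) it has a good lattice which has the
given $\la1,m\ra$ as an orthogonal summand. By Theorem~\ref{two}(iii) it then
has an even unimodular lattice stable under $\tau$ or $\rho\tau$, and this
lattice is isometric to $L_0$. The reflection $\rho$ preserves $L_1$ and the
lattices chosen at the odd primes. So we have a lattice in the given genus whose
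class is fixed by $w_m$.
\end{proof}

For example, let $m=7$, $m'=10$ and $4|n$. The even lattices of level 70 and
determinant $100\cdot7^{n/2}$ with $\sqrt{70}\Lambda^*$ even and
$\gamma_2=\gamma_5=-1$ form a genus fixed by $w_7$. The theorem of \cite{Q-R}
does not apply to it, since $-7$ is not a square mod 5. But the genus is
obstructed, so there is no dimension in which it contains a fixed class.

\end{document}
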